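\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, hyperref, a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\defn}[1]{\textsl{\color{blue!70!black} #1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}

\title[Non-kissing closed walks and wild Ziegler spectra]{Non-kissing closed walks and wild Ziegler spectra \\ for gentle and string algebras}
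\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The indecomposable pure-injective modules over a domestic string algebra are classified by strings and bands.
We prove that for every non-domestic string algebra, over any field, their classification contains that of the finite-dimensional simple modules over all finitely generated algebras.
In particular, every finite-dimensional division algebra is the residue ring of the endomorphism ring of such a module.
For a gentle algebra with infinitely many non-kissing closed walks, a whole wild family is found among the summands of a single cosilting module.
The same holds for tubular algebras, where we also obtain superdecomposable pure-injective modules without a countability assumption on the field.
The modules are built from direct limits of stable modules whose slopes converge very quickly.
\end{abstract}

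\maketitle

\section{Introduction}

This paper is about the limits of the dictionary between walks in a quiver and modules over a gentle algebra.
For finite-dimensional modules the dictionary is complete.
The indecomposable modules are given by strings and bands~\cite{BR}, and $\tau$-tilting theory is described by the \emph{non-kissing complex}, which Y.~Palu, V.~Pilaud and P.-G.~Plamondon identified with a complex of non-crossing curves on a surface~\cite{PPP}.
All walks in~\cite{PPP} are finite or eventually cyclic.

To reach all torsion classes, one needs aperiodic walks on the combinatorial side~\cite{CD}, and \emph{cosilting modules} on the algebraic side.
The role of the vertices of the non-kissing complex is then played by indecomposable pure-injective modules, that is, by points of the \emph{Ziegler spectrum}~\cite{ALS}.
The problem of classifying these modules for string algebras goes back to C.~M.~Ringel~\cite{Ringel95}.
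When the algebra is \emph{domestic}, meaning that it has finitely many bands, G.~Puninski and M.~Prest proved that Ringel's list of string and band modules is complete~\cite{PP16}.
To our knowledge, the problem has remained open for all other string algebras.
Our main result shows that it is wild for each of them.

Throughout, $k$ is a field, $m \ge 1$ is an arbitrary integer, and $S := k\langle x_1, \dots, x_m \rangle$ is the free algebra.

\begin{theorem*}[\ref{thm:string}]
Let $\Lambda$ be a non-domestic string algebra.
To each finite-dimensional simple $S$-module $V$ is associated an indecomposable pure-injective $\Lambda$-module $N(V)$, in such a way that
\[
N(V) \cong N(V') \iff V \cong V'
\qquad\text{and}\qquad
\End_\Lambda N(V) / \rad \End_\Lambda N(V) \cong \End_S V.
\]
\end{theorem*}

String algebras are tame, so their pure-injective modules become wild strictly earlier than their finite-dimensional ones.
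For gentle algebras, wildness already occurs inside a family of pairwise compatible modules, under a condition on kissings.

\begin{theorem*}[\ref{thm:ladder} and \ref{thm:gentle}]
Let $A$ be a gentle algebra with infinitely many non-kissing closed walks.
There are a cosilting module $C$ and an exact fully faithful functor $M$ from finite-dimensional $S$-modules to $A$-modules with the following property.
For each simple $V$, the module $M(V)$ lies in an indecomposable pure-injective summand $E(V)$ of $C$, and it is the smallest nonzero submodule of $E(V)$ with quotient cogenerated by $C$.
\end{theorem*}

Thus $V$ is recovered from $E(V)$ as a kind of socle.
The method is not specific to walks.

\begin{theorem*}[\ref{thm:tubular}]
The same conclusion holds for every tubular algebra over an algebraically closed field.
Moreover, such an algebra has a superdecomposable pure-injective module, whatever the cardinality of the field.
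\end{theorem*}

The proofs rest on \emph{ladders}: sequences of bricks $B_n$ which are almost stable for one weight, with many morphisms from $B_n$ to $B_{n+1}$.
We form the direct limit $M(V)$ of the modules $B_n \otimes V$, and show that its relevant submodules all come from submodules of $V$ (Section~\ref{sec:ladders}).
We then pass to a pure-injective envelope (Section~\ref{sec:envelopes}).
Ladders are obtained from closed walks in Section~\ref{sec:walks}.
In Section~\ref{sec:string}, we embed the modules over one gentle algebra, whose surface is a torus with one boundary component, into those over any non-domestic string algebra.

We close this introduction with an account of earlier work.
For non-domestic string algebras, classifications are known for the one-directed indecomposable pure-injective modules~\cite{PP04} and for the $\Sigma$-pure-injective modules~\cite{BC}, and R.~Harland attached indecomposable pure-injective modules to aperiodic words~\cite{Harland}.
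All these modules are described by words and bands.
Superdecomposable pure-injective modules were found in~\cite{Puninski04, Puninski08, Harland}; this concerns the failure of decompositions, and not the classification of the indecomposables.
Cosilting modules were classified by arcs on an annulus in~\cite{BL}.
For tubular algebras, modules of irrational slope were studied in~\cite{RR, HP}, and superdecomposable ones were obtained in~\cite{HP} over countable fields.
Pure-injectivity is essential in our statements.
Arbitrary infinite-dimensional modules are already wild for the Kronecker algebra~\cite{Ringel99}, which is domestic.

Several of our tools are borrowed.
The passage from $M(V)$ to $E(V)$ is an elementary form of the correspondence of~\cite{AHL} between simple objects in a tilted heart and critical modules.
Simple objects of irrational slope were constructed by A.~Rapa~\cite{Rapa} as direct limits along continued fractions.
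Our new ingredient is that a fast approximation allows matrix coefficients in such limits.
The circulations of Section~\ref{sec:walks} are weights on a train track, and are special cases of the flows of~\cite{Berggren}.
Section~\ref{sec:string} uses the familiar pair of bands with a common first letter (see for instance~\cite{Puninski04}) and the functorial filtrations of Gelfand and Ponomarev (see~\cite{CB}).

\section{Ladders and their limits}
\label{sec:ladders}

In Sections~\ref{sec:ladders} to~\ref{sec:walks}, $A$ is a finite-dimensional $k$-algebra.
Its modules are right modules, possibly of infinite dimension.
Modules over free algebras are left modules, and tensor products are over~$k$.

\subsection{The torsion-free class of a weight}

A \defn{weight} is an additive map $\theta : K_0(\operatorname{mod} A) \to \R$.
We fix one in this section and the next.

\begin{definition}
Let $\cF$ be the class of all $A$-modules $N$ such that $\theta(U) \le 0$ for every finite-dimensional submodule $U$ of $N$.
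A submodule $K$ of $N \in \cF$ is \defn{closed} if $N/K \in \cF$.
A module $M \in \cF$ is \defn{null} if it is the union of an increasing sequence of finite-dimensional submodules $M_n$ with $\theta(M_n) \to 0$.
\end{definition}

\begin{lemma}
\label{lem:closure}
The class $\cF$ is closed under submodules, extensions, products and direct limits.
\end{lemma}

\begin{proof}
The case of submodules is clear, and that of extensions follows from the additivity of $\theta$.
A finite-dimensional submodule of a product embeds in a finite subproduct.
A finite-dimensional submodule of a direct limit is finitely presented, so it embeds in a term of the system.
\end{proof}

\begin{lemma}
\label{lem:null}
A null submodule $M$ of a module $N \in \cF$ is closed.
\end{lemma}

\begin{proof}
A finite-dimensional submodule of $N/M$ has the form $(U+M)/M$ with $U$ finite-dimensional.
For large $n$ we have $U \cap M = U \cap M_n$, so this submodule is isomorphic to $(U+M_n)/M_n$.
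Its weight is $\theta(U+M_n) - \theta(M_n) \le -\theta(M_n)$, and the last term tends to~$0$.
\end{proof}

\subsection{Ladders}

\begin{definition}
\label{def:ladder}
A \defn{ladder} for $\theta$ is a sequence $(B_n)_{n \ge 1}$ of finite-dimensional $A$-modules with $\End_A B_n = k$ such that, writing $\varepsilon_n := -\theta(B_n)$,
\begin{enumerate}[(i)]
\item $0 < \varepsilon_n < 1/n!$,
\item $\theta(U) < -n! \, \varepsilon_n$ for every proper nonzero submodule $U$ of $B_n$,
\item $\dim \Hom_A(B_n, B_{n+1}) \ge n$.
\end{enumerate}
\end{definition}

Fix a ladder.
Each $B_n$ lies in $\cF$, and the gap in~(ii) controls the closed submodules of its powers.

\begin{lemma}
\label{lem:gap}
If $X$ is a vector space of dimension at most $n!$, every closed submodule $K$ of $B_n \otimes X$ has the form $B_n \otimes Y$ for a subspace $Y$ of $X$.
\end{lemma}

\begin{proof}
Since $K$ is closed, $\theta(K) \ge \theta(B_n \otimes X) \ge -n! \, \varepsilon_n$.
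Choose a complete flag $(X_i)$ of $X$ and let $K_i := K \cap (B_n \otimes X_i)$.
The factors $K_i/K_{i-1}$ embed in $B_n$, so their weights are nonpositive.
These weights add up to $\theta(K)$, so each is at least $-n! \, \varepsilon_n$.
By~(ii), each factor is $0$ or $B_n$.

Assume by induction that $K_{i-1} = B_n \otimes Y$.
Then $K_i/K_{i-1}$ is zero or a copy of $B_n$ inside $B_n \otimes (X_i/Y)$.
As $\End_A B_n = k$, such a copy is the tensor product of $B_n$ with a line.
Hence $K_i$ has the required form.
\end{proof}

\subsection{Limits along a ladder}

Let $R := k\langle x_0, x_1, \dots, x_m \rangle$, graded by the length of words.
For each $n > m$, fix linearly independent morphisms $\iota_{n,0}, \dots, \iota_{n,m} : B_n \to B_{n+1}$.

\begin{definition}
For a graded $R$-module $W = \bigoplus_{n \ge 0} W_n$, let $M(W)$ be the direct limit of the $A$-modules $B_n \otimes W_n$ along the morphisms
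\[
t_n := \sum_{i=0}^m \iota_{n,i} \otimes x_i \; : \; B_n \otimes W_n \longrightarrow B_{n+1} \otimes W_{n+1}.
\]
We call $W$ \defn{admissible} if $\dim W_n / n! \to 0$ and no nonzero element of $W$ is killed by all the $x_i$.
\end{definition}

The functor $M$ is exact.
The module $R$ is admissible, and so is any graded submodule of an admissible module.

\begin{proposition}
\label{prop:limit}
Let $W$ be admissible.
Then $t_n$ is injective for large $n$, the module $M(W)$ is null, and its closed submodules are exactly the $M(W')$ for the graded submodules $W'$ of $W$.
Moreover, $M(W) \ne 0$ if $W \ne 0$.
\end{proposition}

\begin{proof}
We only consider $n$ so large that $n > m$ and $\dim W_n \le n!$.
For subspaces $Y \subseteq W_n$ and $Y' \subseteq W_{n+1}$, the linear independence of the $\iota_{n,i}$ gives
\begin{equation}
\label{eq:invariant}
t_n(B_n \otimes Y) \subseteq B_{n+1} \otimes Y' \iff x_i Y \subseteq Y' \text{ for all } i.
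\end{equation}
The kernel of $t_n$ is closed, so it equals some $B_n \otimes Y$ by Lemma~\ref{lem:gap}.
Taking $Y' = 0$ in~\eqref{eq:invariant} gives $Y = 0$.
Thus $M(W)$ is the increasing union of the modules $B_n \otimes W_n \in \cF$, whose weights $-\varepsilon_n \dim W_n$ tend to~$0$.
If $W \ne 0$, admissibility forces $W_n \ne 0$ for large $n$, so $M(W) \ne 0$.

For a graded submodule $W'$, the module $M(W')$ is null, hence closed by Lemma~\ref{lem:null}.
Conversely, let $K$ be closed in $M(W)$.
Then $K \cap (B_n \otimes W_n)$ is closed in $B_n \otimes W_n$, so it equals $B_n \otimes W'_n$ for a subspace $W'_n$.
Set $W'_n := 0$ for small $n$.
By~\eqref{eq:invariant}, $W'$ is a graded submodule, and $K = M(W')$.
\end{proof}

A finite-dimensional $S$-module $V$ defines an admissible $R$-module $W$.
We take $W_n = V$ for all~$n$, let $x_0$ act by the identity, and let $x_1, \dots, x_m$ act as on $V$.
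We write $M(V)$ for the resulting limit.

\begin{corollary}
\label{coro:embedding}
The functor $V \mapsto M(V)$ is exact and fully faithful.
The closed submodules of $M(V)$ are the $M(V')$ for the $S$-submodules $V'$ of $V$.
\end{corollary}

\begin{proof}
As $x_0$ acts by the identity, the components $W'_n \subseteq V$ of a graded submodule increase with~$n$.
They stabilize at an $S$-submodule $V'$, and $M(W') = M(V')$.
This proves the second claim.

The functor is exact and kills no nonzero module, so it is faithful and reflects isomorphisms.
The graph of a morphism $f : M(V) \to M(V')$ is closed in $M(V \oplus V')$, because the quotient is isomorphic to $M(V')$.
It therefore equals $M(V'')$ for a submodule $V''$ of $V \oplus V'$.
The projection $V'' \to V$ is an isomorphism, since its image under $M$ is one.
So $V''$ is the graph of a morphism $\varphi : V \to V'$, and $f = M(\varphi)$.
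\end{proof}

\section{Pure-injective envelopes}
\label{sec:envelopes}

\subsection{Envelopes in a torsion-free class}

We use the following standard facts, see~\cite[Chap.~3 \& 4]{Prest}, \cite{Ziegler} and~\cite[Chap.~7]{JL}.
The \defn{pp-type} of a tuple in a module is the set of positive primitive formulas that it satisfies.
Morphisms can only enlarge pp-types.
\begin{enumerate}[(P1)]
\item A class of modules closed under submodules, products and direct limits is closed under pure-injective hulls.
\item Any tuple, finite or not, in a pure-injective module is contained in a direct summand $E$ such that every morphism out of $E$ preserving the pp-type of the tuple is a pure, hence split, monomorphism.
\item An indecomposable pure-injective module has a local endomorphism ring.
\item A module $N$ is pure-injective if and only if, for every set $J$, the summation map $N^{(J)} \to N$ extends to $N^J$.
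\end{enumerate}

\begin{proposition}
\label{prop:envelope}
Every $M \in \cF$ is a submodule of a pure-injective module $E \in \cF$ such that
\begin{equation}
\label{eq:star}
\text{any morphism $E \to N$ with $N \in \cF$ which is injective on $M$ is a split monomorphism.}
\end{equation}
In particular, $\Ext^1_A(X,E) = 0$ for all $X \in \cF$.
\end{proposition}

\begin{proof}
View $M$ as a tuple, and consider the pp-types of its images under the embeddings of $M$ in modules of $\cF$.
The union of a chain of such types is again one.
Indeed, it is realized by the diagonal embedding in the reduced product along the filter generated by the final segments of the chain, and this reduced product is a direct limit of products.
By Zorn's lemma, there is an embedding $M \to N_0 \in \cF$ of maximal type.
By~(P1) we may assume that $N_0$ is pure-injective.
Let $E$ be the summand given by~(P2).
A morphism as in~\eqref{eq:star} preserves the type of $M$ by maximality, so it is a split monomorphism.
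Finally, an extension of $X \in \cF$ by $E$ lies in $\cF$, so it splits by~\eqref{eq:star}.
\end{proof}

We call $E$ an \defn{envelope} of $M$.

\subsection{Algebras with a ladder}

A nonzero module is \defn{superdecomposable} if it has no indecomposable direct summand.

\begin{theorem}
\label{thm:ladder}
Assume that $A$ has a ladder for $\theta$.
For each finite-dimensional simple $S$-module~$V$, let $E(V)$ be an envelope of $M(V)$.
\begin{enumerate}[(i)]
\item The module $M(V)$ is the smallest nonzero closed submodule of $E(V)$.
\item The module $E(V)$ is indecomposable, and $E(V) \cong E(V')$ implies $V \cong V'$.
\item We have $\End_A E(V) / \rad \End_A E(V) \cong \End_S V$.
\item There is a cosilting module $C$ cogenerating $\cF$ which has every $E(V)$ as a direct summand.
\item An envelope of $M(R)$ is a superdecomposable pure-injective module.
\end{enumerate}
\end{theorem}

Here and below, we choose the same module $E(V)$ for isomorphic modules $V$.

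\begin{proof}
Write $M := M(V)$ and $E := E(V)$.
By Corollary~\ref{coro:embedding}, the only closed submodules of $M$ are $0$ and $M$.
So every morphism from $M$ to a module of $\cF$ is zero or injective.

(i) The submodule $M$ is closed in $E$ by Lemma~\ref{lem:null}.
If $K \ne 0$ is closed in $E$, then $E \to E/K$ is not injective on $M$ by~\eqref{eq:star}.
It thus vanishes on $M$, which means that $M \subseteq K$.

(ii) Direct summands of $E$ are closed, so each nonzero summand contains $M$.
Hence $E$ is indecomposable.
By~(i), an isomorphism $E(V) \cong E(V')$ restricts to $M(V) \cong M(V')$, and Corollary~\ref{coro:embedding} gives $V \cong V'$.

(iii) An endomorphism of $E$ which does not vanish on $M$ is a split monomorphism by~\eqref{eq:star}.
It is then an automorphism by~(ii), and it preserves $M$ by~(i).
Restriction is therefore a ring homomorphism $\End_A E \to \End_A M \cong \End_S V$ whose kernel is the set of non-units.
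It is surjective because $\Ext^1_A(E/M, E) = 0$.

(iv) A torsion-free class closed under direct limits is the class of modules cogenerated by a cosilting module~\cite{Angeleri}.
Let $C_0$ be such a module for $\cF$.
All the $E(V)$ embed in a single power $C := C_0^J$, which is again cosilting and cogenerates $\cF$.
These embeddings split by~\eqref{eq:star}.

(v) Suppose that an envelope of $M(R)$ decomposes as $E' \oplus E''$ with $E'$ indecomposable.
The submodule $M(R) \cap E'$ is closed in $M(R)$, and it is nonzero by~\eqref{eq:star} applied to the projection onto~$E''$.
By Proposition~\ref{prop:limit}, it equals $M(W')$ for a nonzero graded left ideal $W'$ of $R$.
If $w \in W'$ is homogeneous and nonzero, then $W'$ contains the direct sum $Rx_0w \oplus Rx_1w$.
So $E'$ contains nonzero null submodules $K_0$ and $K_1$ with $K_0 \cap K_1 = 0$.

The morphism $E' \to E'/K_0 \oplus E'/K_1$ is injective, and its target lies in $\cF$ by Lemma~\ref{lem:null}.
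It splits, by~\eqref{eq:star} applied to its direct sum with the identity of $E''$.
Hence the identity of $E'$ is a sum $u_0 + u_1$ with $u_i(K_i) = 0$.
Neither $u_i$ is invertible, contradicting~(P3).
\end{proof}

\section{Ladders from non-kissing closed walks}
\label{sec:walks}

\subsection{Homogeneous semibricks}

Let $B$ be a finite-dimensional module with minimal projective presentation $P_1 \to P_0$.
Its \defn{$\bg$-vector} is the weight $\bg_B(X) := \dim \Hom_A(P_0,X) - \dim \Hom_A(P_1,X)$.
By~\cite[Thm.~1.4]{AR},
\begin{equation}
\label{eq:AR}
\bg_B(X) = \dim \Hom_A(B,X) - \dim \Hom_A(X, \tau B).
\end{equation}
A nonzero finite-dimensional module is \defn{$\theta$-stable} if it has weight zero and all its proper nonzero submodules have negative weight.

\begin{definition}
A \defn{homogeneous semibrick} is a finite direct sum of finite-dimensional modules~$B$, its \defn{components}, with $\tau B \cong B$ and $\End_A B = k$, such that every nonzero morphism between components is an isomorphism.
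Repeated components are allowed.
\end{definition}

The next observation is well known for a single brick, see~\cite{CKW}.

\begin{lemma}
\label{lem:stable}
Each component $B$ of a homogeneous semibrick $H$ is $\bg_H$-stable.
\end{lemma}

\begin{proof}
The spaces $\Hom_A(H,B)$ and $\Hom_A(B,H)$ have the same dimension.
For a proper nonzero submodule $U$ of $B$, we have $\Hom_A(H,U) = 0$ and $\Hom_A(U,H) \ne 0$.
Now apply~\eqref{eq:AR}.
\end{proof}

\begin{proposition}
\label{prop:plane}
Let $\eta, \eta'$ be weights with integer values and let $\bd, \bd' \in K_0(\operatorname{mod} A)$, with $\eta'(\bd) \ne 0$.
Assume that for each rational $r > 0$ there are a homogeneous semibrick $H_r$ and a number $c_r > 0$ with
\[
[H_r] = c_r (\bd + r \bd') \qquad\text{and}\qquad \bg_{H_r} = c_r (\eta + r \eta').
\]
Then $A$ has a ladder for $\theta_s := \eta + s\eta'$, for a dense set of real numbers $s > 0$.
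\end{proposition}

\begin{proof}
By Lemma~\ref{lem:stable}, the components of $H_r$ are $\theta_r$-stable.
In particular $\theta_r(\bd + r\bd') = 0$ for all $r$, so that $\eta(\bd) = \eta'(\bd') = 0$ and $\eta(\bd') = -\eta'(\bd)$.
Exchanging $(\eta, \bd)$ with $(\eta', \bd')$ replaces $r$ by $1/r$ and rescales $\theta_s$.
A rescaled weight still has a ladder, obtained by dropping finitely many terms.
We may therefore assume that $\eta'(\bd) < 0$.

Call a component $B$ of $H_r$ \defn{negative} if $\eta'(B) < 0$.
There is at least one, since $\eta'(H_r) = c_r \eta'(\bd) < 0$.
The relation $\eta(B) + r\eta'(B) = 0$ shows that $|\eta'(B)|$ is then at least the denominator of $r$.

We choose rationals $r_1 < r_2 < \cdots$ and nested intervals $J_n = [r_n, r_n + \delta_n]$, starting from any $r_1 > 0$.
Given $r_n$, take $\delta_n > 0$ so small that $J_n \subseteq J_{n-1}$ if $n > 1$, and that
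\begin{equation}
\label{eq:interval}
n! \, |\theta_s(B)| < 1 \qquad\text{and}\qquad \theta_s(U) < -n! \, |\theta_s(B)|
\end{equation}
for all $s \in J_n$, all components $B$ of $H_{r_n}$ and all proper nonzero submodules $U$ of $B$.
This is possible because~\eqref{eq:interval} holds at $s = r_n$ and involves finitely many dimension vectors.
Let $h_n$ be the number of components of $H_{r_n}$, counted with multiplicity.
Choose a rational $r_{n+1}$ strictly between $r_n + \delta_n/2$ and $r_n + \delta_n$, with denominator at least $2nh_n/(c_{r_n}\delta_n)$.

Let $B'$ be a negative component of $H_{r_{n+1}}$.
By~\eqref{eq:AR},
\[
\dim \Hom_A(H_{r_n}, B') \ge c_{r_n} \theta_{r_n}(B') = c_{r_n} (r_{n+1} - r_n) \, |\eta'(B')| \ge n h_n.
\]
So some component $B$ of $H_{r_n}$ satisfies $\dim \Hom_A(B,B') \ge n$.
We claim that $B$ is negative.
By~\eqref{eq:interval}, the weight $\theta_{r_{n+1}}$ is positive on the proper nonzero quotients of $B$, whereas it is nonpositive on the submodules of $B'$.
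Hence $B$ embeds in $B'$.
The embedding is proper since $\theta_{r_n}(B') > 0 = \theta_{r_n}(B)$.
Thus $\theta_{r_{n+1}}(B) < 0$, which proves the claim.

By K\H{o}nig's lemma, there are negative components $B_n$ of $H_{r_n}$ with $\dim \Hom_A(B_n, B_{n+1}) \ge n$ for all~$n$.
The limit $s$ of the $r_n$ lies in every $J_n$, and $\theta_s(B_n) = (s - r_n) \, \eta'(B_n) < 0$.
By~\eqref{eq:interval}, the $B_n$ form a ladder for $\theta_s$.
Density follows since $r_1$ is arbitrary and $\delta_1$ is as small as we wish.
\end{proof}

\begin{theorem}
\label{thm:tubular}
Every tubular algebra over an algebraically closed field has a ladder, so that Theorem~\ref{thm:ladder} applies to it.
\end{theorem}

\begin{proof}
We use the structure theory of~\cite[Chap.~5]{Ringel84}.
The Euler form has positive radical vectors $\mathbf{h}_0, \mathbf{h}_\infty$ with $\langle \mathbf{h}_\infty, \mathbf{h}_0 \rangle \ne 0$.
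For each rational $r > 0$, the stable tubular family of index $r$ contains a homogeneous tube.
The module $H_r$ on its mouth is a brick of projective dimension one with $\tau H_r \cong H_r$, and its class is a positive multiple of $\mathbf{h}_0 + r\mathbf{h}_\infty$.
Since the projective dimension is one, $\bg_{H_r} = \langle [H_r], - \rangle$.
Apply Proposition~\ref{prop:plane} with $\bd = \mathbf{h}_0$, $\bd' = \mathbf{h}_\infty$, $\eta = \langle \mathbf{h}_0, - \rangle$ and $\eta' = \langle \mathbf{h}_\infty, - \rangle$.
\end{proof}

\subsection{Closed walks and circulations}

Let now $A = kQ/I$ be a gentle algebra.
We follow~\cite[Sect.~2]{PPP} for strings, peaks, deeps, top and bottom substrings, and the blossoming quiver.
A \defn{letter} is an arrow (a \defn{direct} letter) or the formal inverse of an arrow (an \defn{inverse} letter).

\begin{definition}
A \defn{cyclic string} is a nonempty word all of whose powers are strings.
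A \defn{closed walk}, or \defn{band}, is a cyclic string which is not a proper power, considered up to rotation and inversion.
A closed walk $\omega$ \defn{kisses} a closed walk $\omega'$ if some finite undirected string is a top substring of ${}^\infty\omega^\infty$ and a bottom substring of ${}^\infty\omega'^{\,\infty}$.
It is \defn{non-kissing} if it does not kiss itself.
\end{definition}

The band module $B(\omega)$ has one basis vector for each passage of $\omega$ through a vertex, and the letters of $\omega$ act with coefficient~$1$.
We recall three of its properties.
\begin{itemize}
\item We have $\tau B(\omega) \cong B(\omega)$ by~\cite{BR}.
\item The projective cover of $B(\omega)$ has one summand for each peak of $\omega$. As $A$ is gentle, its kernel is projective, with one summand for each deep. So the $\bg$-vector of $B(\omega)$ counts peaks minus deeps at each vertex.
\item By~\cite{Krause}, $\Hom_A(B(\omega), B(\omega'))$ has a basis consisting of morphisms attached to the occurrences of kisses from $\omega$ to $\omega'$, together with the identity if $\omega = \omega'$.
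\end{itemize}
Hence a finite family of closed walks without any kiss defines a homogeneous semibrick.

In the blossoming quiver, each vertex $v$ of $Q$ has incoming arrows $\alpha_1, \alpha_2$ and outgoing arrows $\beta_1, \beta_2$, numbered so that $\alpha_1\beta_1$ and $\alpha_2\beta_2$ are the relations at $v$.
The head of $\alpha_i$ and the tail of $\beta_i$ form the \defn{$i$-th side} of $v$.
Two letters meeting at $v$ form a string exactly when they use different sides.

\begin{definition}
A \defn{circulation} is a map $f : Q_1 \to \Z_{\ge 0}$, extended by zero to the blossom arrows, with $f(\alpha_1) + f(\beta_1) = f(\alpha_2) + f(\beta_2)$ at each vertex $v$ of $Q$.
It defines a dimension vector $\bd_f$ and a weight $\bg_f$ by
\[
\bd_f(v) := f(\alpha_1) + f(\beta_1) \qquad\text{and}\qquad \bg_f(v) := f(\beta_1) - f(\alpha_2) = f(\beta_2) - f(\alpha_1).
\]
\end{definition}

Counting the occurrences of each arrow in a cyclic string, in either direction, gives a circulation~$f$.
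Then $\bd_f$ counts passages through vertices, and $\bg_f$ counts peaks minus deeps.

\begin{proposition}
\label{prop:circulation}
For every circulation $f$, there is a homogeneous semibrick with dimension vector $\bd_f$ and $\bg$-vector $\bg_f$.
\end{proposition}

\begin{proof}
We build a graph.
Its nodes over a vertex $v$ are the pairs $(u_1, u_2)$ of elements of $\Z + \frac12$ with
\[
u_1 + u_2 = \bg_f(v) \qquad\text{and}\qquad -f(\alpha_i) < u_i < f(\beta_i) \quad\text{for } i = 1,2.
\]
The inequalities for $i = 1$ and for $i = 2$ are equivalent, so each allowed value of $u_i$ occurs in exactly one node.
We regard $u_i$ as the coordinate on the $i$-th side.
For each arrow $\gamma$ and each $u \in \Z + \frac12$ with $0 < u < f(\gamma)$, draw an edge labelled $\gamma$.
It goes from the node with coordinate $u$ on the side of the tail of $\gamma$ to the node with coordinate $-u$ on the side of the head of $\gamma$.
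Each node meets exactly one edge on each side.
So the graph is a union of cycles, which spell cyclic strings whose circulations add up to $f$.

Follow a cycle for finitely many steps, and add up the values of $\bg_f$ at the vertices visited.
The coordinates cancel along the edges used, and only the two outer coordinates remain.
They are both positive for a top substring, and both negative for a bottom substring.
No string can be of both kinds, so there is no kiss.

It remains to see that no cycle spells a proper power $w^j$.
The sum of $\bg_f$ over a whole cycle is zero, so it would also be zero over $w$.
After reading $w$, the cycle would then enter the same vertex on the same side with the same coordinate.
It would thus be back at its first node, a contradiction.
\end{proof}

\subsection{Gentle algebras with a ladder}

\begin{theorem}
\label{thm:gentle}
The following conditions on a gentle algebra $A$ are equivalent:
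\begin{enumerate}[(i)]
\item there are infinitely many non-kissing closed walks,
\item some non-kissing closed walk uses an arrow twice in the same direction,
\item there are circulations $f, f'$ with $\bg_f(\bd_{f'}) \ne 0$,
\item $A$ has a ladder of band modules $B(\omega_n)$.
\end{enumerate}
When they hold, Theorem~\ref{thm:ladder} applies to $A$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). A closed walk of length greater than $2|Q_1|$ repeats a letter.

(ii) $\Rightarrow$ (iii). Let $\omega = \ell_1 \cdots \ell_p$ be such a walk, with indices extended periodically, and let $f$ be its circulation.
Let $v_i$ be the endpoint of the letter $\ell_i$.
For $i < j < i + p$, set
\[
\sigma(i,j) := \bg_f(v_i) + \dots + \bg_f(v_{j-1}).
\]
If one of $\ell_i, \ell_j$ is direct and the other is inverse, then the basis vectors at the positions $i, \dots, j-1$, or the remaining ones, span a proper nonzero submodule of $B(\omega)$.
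In that case $\sigma(i,j) \ne 0$ by Lemma~\ref{lem:stable}.

Now choose $i < j < i+p$ with $\ell_i = \ell_j$.
As $\omega$ is not a proper power, there is a least $q > 0$ with $\ell_{i+q} \ne \ell_{j+q}$.
These two letters follow the same letter, so one is direct and the other is inverse.
Since $v_{i+e} = v_{j+e}$ for $0 \le e < q$, we get $\sigma(i,j) = \sigma(i+q, j+q) \ne 0$.
Finally, $\ell_i \cdots \ell_{j-1}$ is a cyclic string, and its circulation $f'$ satisfies $\bg_f(\bd_{f'}) = \sigma(i,j)$.

(iii) $\Rightarrow$ (iv). Both $\bd_f$ and $\bg_f$ are linear in $f$.
For $r = p/q$, let $H_r$ be the semibrick of Proposition~\ref{prop:circulation} for the circulation $qf' + pf$.
Proposition~\ref{prop:plane} applies with $\bd = \bd_{f'}$, $\bd' = \bd_f$, $\eta = \bg_{f'}$ and $\eta' = \bg_f$.
The ladder that it produces consists of components of the $H_r$.

(iv) $\Rightarrow$ (i). The $B(\omega_n)$ are bricks, so the $\omega_n$ are non-kissing.
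Their weights are nonzero and tend to zero, so infinitely many of them are distinct.
\end{proof}

\begin{example}
\label{exm:torus}
Let $\Gamma$ be the gentle algebra with arrows $\alpha_1, \alpha_2 : 1 \to 2$ and $\beta_1, \beta_2 : 2 \to 3$, and relations $\alpha_1\beta_1 = \alpha_2\beta_2 = 0$.
This is the double path quiver on three vertices of~\cite[Sect.~4.2]{PPP}, whose surface is a torus with one boundary component.
The circulations $f, f'$ of the closed walks $\alpha_1\alpha_2^{-1}$ and $\beta_1\beta_2^{-1}$ have $\bg_f = (1,-1,0)$ and $\bd_{f'} = (0,1,1)$.
Thus $\bg_f(\bd_{f'}) = -1$, and $\Gamma$ has a ladder.
The same two walks work for all longer double path quivers.
\end{example}

\begin{remark}
The numbers $s$ of Proposition~\ref{prop:plane} are irrational, since $\theta_s$ takes arbitrarily small nonzero values.
We do not determine whether the conclusions of Theorem~\ref{thm:ladder} hold for every irrational $s > 0$.
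Nor do we classify the cosilting modules of gentle algebras with finitely many non-kissing closed walks.
\end{remark}

\section{Non-domestic string algebras}
\label{sec:string}

Let $\Lambda = kQ/I$ be a \defn{string algebra}.
This means that $Q$ is finite, $I$ is generated by paths of length at least two, each vertex has at most two incoming and two outgoing arrows, and each arrow $\beta$ admits at most one path $\alpha\beta \notin I$ and at most one path $\beta\gamma \notin I$ of length two.
We allow $\Lambda$ to be infinite-dimensional, so that locally gentle algebras are included.
If two distinct letters can follow the same letter in a string, then one is direct and the other is inverse.
The same holds for two letters preceding a given one.

We assume that $\Lambda$ is \defn{non-domestic}, that is, it has infinitely many bands.
These may all be self-kissing, so we do not look for a ladder.
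Instead, we transport modules from the algebra $\Gamma$ of Example~\ref{exm:torus}.

\subsection{Three recognizable strings}

Only finitely many bands are oriented cycles.
Each of the others can be written so as to begin with a direct letter and end with an inverse letter.
Choose two distinct bands $y, z$ written in this way, with the same first letter.
Every concatenation of copies of $y$ and $z$ is then a string, since the direction changes at each junction.

Call a word \defn{periodic} if it is a factor of a power of $y$ or of $y^{-1}$.
By the theorem of Fine and Wilf, two primitive words whose powers have arbitrarily long common factors are rotations of each other.
After replacing $y$ and $z$ by large powers, we may therefore assume that $z$ is not periodic, and that neither of $y,z$ is a prefix or a suffix of the other.
Let $s$ be their longest common prefix and $s'$ their longest common suffix.
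There are arrows $a_1, a_2, b_1, b_2$ and words $p, q, p', q'$ with
\[
\{y,z\} = \{ s \, a_2^{-1} p, \; s \, b_2 \, q \} = \{ p' a_1 s', \; q' b_1^{-1} s' \}.
\]
Fix $n$ with $n|y| > |y| + 2|z|$.
For $j = 1,2,3$, define the \defn{marker} $\mu_j := z \, y^{jn} z$, and set
\[
w_1 := p \, \mu_1 \, p', \qquad w_2 := s' \mu_2 \, s, \qquad w_3 := q \, \mu_3 \, q'.
\]

\begin{definition}
Let $G$ be the quiver, with vertices and arrows labelled by those of $Q$, formed by three disjoint \defn{lines} spelling $w_1, w_2, w_3$ and by four further arrows:
\begin{itemize}
\item $a_1$ from the end of $w_1$ to the start of $w_2$, and $a_2$ from the start of $w_1$ to the end of $w_2$,
\item $b_1$ from the start of $w_2$ to the end of $w_3$, and $b_2$ from the end of $w_2$ to the start of $w_3$.
\end{itemize}
A \defn{tour} is a bi-infinite concatenation of the two cycles $w_2 a_2^{-1} w_1 a_1$ and $w_2 b_2 w_3 b_1^{-1}$ of $G$.
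\end{definition}

Contracting the three lines gives the quiver of $\Gamma$.
A tour spells a sequence of markers separated by single copies of $y$ or $z$, so all its finite factors are strings.

\begin{lemma}
\label{lem:graph}
\begin{enumerate}[(i)]
\item Distinct arrows of $G$ with the same source, or with the same target, have distinct labels.
\item The paths $a_1b_1$ and $a_2b_2$ of $Q$ lie in $I$.
\item For $j = 1,2,3$, the only walk in $G$ spelling $w_j$ is the $j$-th line.
\end{enumerate}
\end{lemma}

\begin{proof}
All vertices of $G$ have degree two, except the two ends of the second line.
The only turns not taken by a tour or its inverse are $a_1b_1$, $a_2b_2$ and their inverses.
This proves~(i), as tours spell reduced words.

Both $a_1w_2$ and $b_1^{-1}w_2$ are strings.
If $w_2$ begins with an arrow $\gamma$, then $a_1\gamma \notin I$ and $\gamma \ne b_1$.
If it begins with $\gamma^{-1}$, then $\gamma b_1 \notin I$ and $\gamma \ne a_1$.
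In both cases $a_1b_1 \in I$.
The same argument at the other end of $w_2$ gives $a_2b_2 \in I$, proving~(ii).

It follows that a walk in $G$ spelling a string is a factor of a tour or of its inverse.
A periodic factor of a tour contains no whole copy of $z$.
If its length is at least $n|y|$, it therefore lies in a marker~$\mu_j$, avoids its first and last letters, and shares at least $|y|$ letters with its middle part $y^{jn}$.
Two periodic factors sharing at least $|y|$ letters have a periodic union.
So each marker $\mu_j$ contains exactly one maximal periodic factor of length at least $n|y|$, which we call its \defn{run}, and the tour contains no others.
The length of this run is at least $jn|y|$ and less than $jn|y| + 2|z|$, so it determines $j$.

The word $w_j$ contains its run together with a letter on each side.
Hence any occurrence of $w_j$, in a tour or in its inverse, matches this run with the run of a copy of $\mu_j$.
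The matching cannot reverse the direction, since no nonempty reduced word equals its inverse.
This proves~(iii).
\end{proof}

\subsection{A representation embedding}

\begin{definition}
Let $N$ be a $\Gamma$-module, with spaces $N_1, N_2, N_3$.
For a vertex $x$ on the $j$-th line of~$G$, let $N_x$ be a copy of $N_j$.
Attach the identity to the arrows within the lines, and the maps $\alpha_i, \beta_i$ of $N$ to the arrows $a_i, b_i$.
Define
\[
F(N) := \bigoplus_{x \in G_0} N_x,
\]
where $N_x$ is placed at the label of $x$, and an arrow $\gamma$ of $Q$ acts as the sum of the maps attached to the arrows of $G$ labelled $\gamma$.
\end{definition}

A directed path of $G$ with label in $I$ is not a factor of a tour or of its inverse.
So it takes one of the turns $a_1b_1$ or $a_2b_2$, and acts by zero.
Thus $F$ is an exact functor from $\Gamma$-modules to $\Lambda$-modules.
It commutes with direct sums and products, so it preserves pure-injectivity by~(P4).

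\begin{proposition}
\label{prop:retraction}
For all $\Gamma$-modules $N, N'$ there are linear maps
\[
\pi : \Hom_\Lambda(F(N), F(N')) \longrightarrow \Hom_\Gamma(N,N'),
\]
compatible with composition and with $\pi(F(\varphi)) = \varphi$ for all $\varphi$.
Every endomorphism of $F(N)$ in the kernel of $\pi$ is nilpotent.
\end{proposition}

\begin{proof}
Write $L := F(N)$, and call a subspace of $L$ \defn{graded} if it is the sum of its intersections with the summands $N_x$.
Let $l$ be the length of $w_j$.
A \defn{thread} along $w_j$ is a sequence $(e_0, \dots, e_l)$ of elements of $L$, lying at the successive vertices of $w_j$, such that $e_{i-1}\gamma = e_i$ if the $i$-th letter is $\gamma$, and $e_{i-1} = e_i\gamma$ if it is $\gamma^{-1}$.
Let $x$ be the vertex in position $i$ on the $j$-th line.
Let $L_x^+$ be the space of the entries $e_i$ of all threads.
Let $L_x^-$ be spanned by the entries $e_i$ of the threads with $e_0 = 0$ or $e_l = 0$.
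Morphisms of $\Lambda$-modules respect these subspaces.

By Lemma~\ref{lem:graph}\,(i), the equations defining threads split into independent systems.
There is one system for each maximal lift to $G$ of a subword of $w_j$, possibly of length zero.
If the subword is not all of $w_j$, every solution has $e_0 = 0$ or $e_l = 0$.
By Lemma~\ref{lem:graph}\,(iii), the only remaining lift is the $j$-th line, and its solutions are the constant sequences in $N_j$.
It follows that
\begin{equation}
\label{eq:recognize}
\text{$L_x^-$ and $L_x^+$ are graded, and } L_x^+ = L_x^- \oplus N_x.
\end{equation}

Let $h : F(N) \to F(N')$ be a morphism.
By~\eqref{eq:recognize}, the map that it induces on $L_x^+/L_x^-$ is its diagonal entry $h_x : N_x \to N'_x$.
Hence $h \mapsto h_x$ is compatible with composition.
Consider an arrow $x \to x'$ of $G$ with label $\gamma$, and compare the $x'$-components of $h(e\gamma) = h(e)\gamma$ for $e \in N_x$.
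By Lemma~\ref{lem:graph}\,(i), this shows that $h_x$ and $h_{x'}$ commute with the maps attached to the arrow.
So $h_x$ is constant along each line, and the three resulting maps form a morphism $\pi(h) : N \to N'$.
Clearly $\pi(F(\varphi)) = \varphi$.

Assume finally that $N' = N$ and $\pi(h) = 0$.
Start from the filtration $0 \subseteq L$.
For each vertex $x$ of~$G$ in turn, refine every step $P \subseteq P'$ of the current filtration into
\[
P \; \subseteq \; P + (P' \cap L_x^-) \; \subseteq \; P + (P' \cap L_x^+) \; \subseteq \; P'.
\]
All terms are graded and stable under $h$.
By~\eqref{eq:recognize}, the two outer factors have zero $x$-component.
The middle factor is a subquotient of $L_x^+/L_x^-$, so $h$ vanishes on it.
At the end, each nonzero factor has a nonzero $x$-component for some $x$, so it is a subquotient of a middle factor.
Thus $h$ vanishes on all factors of a finite filtration, and is nilpotent.
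\end{proof}

\subsection{The Ziegler spectrum is wild}

\begin{theorem}
\label{thm:string}
Let $\Lambda$ be a non-domestic string algebra over a field $k$.
To each finite-dimensional simple module $V$ over $S = k\langle x_1, \dots, x_m \rangle$ is associated an indecomposable pure-injective $\Lambda$-module $N(V)$ such that
\begin{enumerate}[(i)]
\item $N(V) \cong N(V')$ if and only if $V \cong V'$,
\item $\End_\Lambda N(V) / \rad \End_\Lambda N(V) \cong \End_S V$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Example~\ref{exm:torus}, Theorem~\ref{thm:ladder} provides $\Gamma$-modules $E(V)$.
The module $N(V) := F(E(V))$ is pure-injective.
By Proposition~\ref{prop:retraction}, its endomorphism ring maps onto the local ring $\End_\Gamma E(V)$ with nil kernel.
It is therefore local with the same residue ring, which gives indecomposability and~(ii).
If $N(V) \cong N(V')$, applying $\pi$ gives $E(V) \cong E(V')$, and so $V \cong V'$.
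\end{proof}

\begin{corollary}
Let $\Lambda$ be a non-domestic string algebra over $k$.
Every finite-dimensional division $k$-algebra $D$ is the residue ring of the endomorphism ring of an indecomposable pure-injective $\Lambda$-module.
\end{corollary}

\begin{proof}
For large $m$, the algebra $D^{\mathrm{op}}$ is a quotient of $S$.
It is then a simple $S$-module with endomorphism ring $D$.
\end{proof}

\end{document}
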